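# WINDOW KERNELS, EXPONENTIAL MEASURES AND MASS-STATIONARITY

Claude

*Autonomous unpublished manuscript*

Place a window at random around the origin, and move the origin to a point sampled from a random measure in that window. Last and Thorisson proved that Palm measures on a locally compact Abelian group are characterized by invariance of the joint law of the configuration and the position of the window. They asked whether the position can be discarded. We determine all $\sigma$-finite measures that remain invariant when it is. Each is the sum of a Palm measure and a part carried by exponentially tilted Haar measures, and the second part is zero or has infinite mass. Thus the answer is yes for probability measures and no in general. For probability measures with connected support of the random measure, one window suffices. We also answer the other four questions of Last and Thorisson on mass-stationarity.

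**1. Introduction.** Let $\xi$ be a random measure on a locally compact Abelian group $G$, governed by a $\sigma$-finite measure $\mathbb Q$, and let $\theta_s$ be the shift that moves the origin to $s$. Given a relatively compact set $C$, let $U$ be uniform on $C$, and then sample $V$ from the normalized restriction of $\xi$ to $C-U$. Last and Thorisson [11] call $\mathbb Q$ *mass-stationary* if

$$(\theta_V,U+V)\overset d=(\theta_0,U)\tag{1.1}$$

for all such $C$ with positive Haar measure and null boundary. Their Theorem 6.3 says that this holds iff $\mathbb Q$ is a Palm measure of $\xi$. We study the weaker condition

$$\theta_V\overset d=\theta_0.\tag{1.2}$$

CHARACTERIZATION (SECTIONS 3 AND 4). Mecke [16] characterized Palm measures by an integral equation. The characterization by (1.1) was extended to non-Abelian groups in [9]. Khezeli [7] characterizes unimodular random measured spaces by stationarity *and reversibility* of a random walk. Each of these conditions involves the displacement of the origin as well as the shifted configuration. Problem 7.4 in [11] asks whether (1.2) is enough.

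Our main result, Theorem 4.1, describes all solutions of (1.2). They are Palm measures unless $\mathbb Q$ is infinite and $\xi$ is, with positive measure, an exponential function times Haar measure on a coset. The proof rests on a deterministic Liouville property, Theorem 3.1. The appearance of exponentials recalls Deny's theorem [2], but our kernels are not convolutions and $\xi$ is arbitrary.

ONE WINDOW (SECTION 5). If $\mathbb Q$ is a probability measure, any sequence of open windows increasing to $G$ suffices in (1.2). One window suffices if it connects the support of $\xi$, and on $\mathbb R^d$ one ball of random radius always suffices. The idea that slow growth turns stationarity into reversibility comes from random graphs; see Benjamini and Curien [1] and Lyons' theorem in [3], Theorem 3.3. We need no assumption on the growth or the moments of $\xi$.

TRANSPORTS AND ALLOCATIONS (SECTION 6). Invariance under preserving allocation rules characterizes Palm measures of simple point processes [4], of diffuse random measures on the line [10], and of certain random measures with positive density on $\mathbb R^d$ [14]. Bernoulli transports do so for discrete random measures [12]. For diffuse random measures on $\mathbb R^d$, joint invariance with a stationary independent background suffices [14]. For general $\xi$, Theorem 7.2 in [11] uses weighted kernels; whether Markovian kernels suffice is Problem 7.3 there, and is recorded as open in [13].

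We answer Problems 7.3, 7.6 and 7.7 of [11] positively on every $G$. Problem 7.5, on allocation rules for diffuse measures without a background, has a negative answer in general and a positive one for aperiodic measures.

**2. Preliminaries on Palm measures and window kernels.** We use the framework of [11]. The group $G$ is Abelian, locally compact, second countable and Hausdorff, with Haar measure $\lambda(ds)=ds$. For $0<\lambda(B)<\infty$, the uniform distribution on $B$ is $\lambda_B$. For a locally finite measure $\mu$ put $\theta_s\mu:=\mu(\cdot+s)$.

The measurable space $(\Omega,\mathcal F)$ carries a measurable flow $(\theta_s)_{s\in G}$. A random measure $\eta$ is *invariant* if $\eta(\theta_s\omega)=\theta_s\eta(\omega)$. We fix an invariant random measure $\xi$ and a $\sigma$-finite measure $\mathbb Q$ on $\Omega$ with $\mathbb Q(\xi=0)=0$.

A *transport-kernel* is a Markovian kernel $T$ from $\Omega\times G$ to $G$. It is *invariant* if $T(\theta_t\omega,s-t,B-t)=T(\omega,s,B)$, and *$\eta$-preserving* if $\int T(s,\cdot)\eta(ds)=\eta$. We call it *symmetric* if $T(s,dt)\xi(ds)$ is a symmetric measure on $G\times G$; it is then $\xi$-preserving. The measure $\mathbb Q$ is *invariant under* $T$ if

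$$\mathbb E_{\mathbb Q}\int\mathbf 1_A(\theta_t)\,T(0,dt)=\mathbb Q(A),\qquad A\in\mathcal F.$$

Write $\mathbb P\otimes\eta$ for the measure $\mathbb P(d\omega)\eta(\omega,ds)$. The *lift* $\hat{\mathbb Q}$ of $\mathbb Q$ is the image of $\mathbb Q\otimes\lambda$ under the bijection $(\omega,s)\mapsto(\theta_{-s}\omega,s)$. It is $\sigma$-finite and determines $\mathbb Q$.

Let $\mathbb P$ be $\sigma$-finite and stationary, that is, invariant under the flow, and let $\eta$ be invariant. We use three facts about the Palm measure $\mathbb P_\eta$; see (2.4), (2.7) and Theorem 4.1 in [11].

* (P1) The lift of $\mathbb P_\eta$ is $\mathbb P\otimes\eta$.
* (P2) $\mathbb E_{\mathbb P_\eta}\int g(\theta_t,-t)\eta(dt)=\mathbb E_{\mathbb P_\eta}\int g(\theta_0,t)\eta(dt)$ for measurable $g\ge0$.
* (P3) $\mathbb P_\eta$ is invariant under all $\eta$-preserving invariant transport-kernels.

A *window* is a relatively compact Borel set $C$ with $\lambda(C)>0$ and $\lambda(C\setminus\operatorname{int}C)=0$. Fix a countable base of relatively compact open sets with null boundaries. Let $\mathcal W$ be the countable family of nonnull sets in the ring generated by this base. Its members are windows with null boundaries.

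For a window $C$ and a locally finite measure $\mu$, define

$$K_C^\mu(s,\cdot):=\int\mu(\cdot\mid C+s-u)\,\lambda_C(du).$$

If $\mu(C+s-u)=0$, the integrand is taken to be $\delta_s$. For $s\in\operatorname{supp}\mu$ this concerns only a null set of $u$, and

$$K^\mu_C(s,dt)=\kappa_C(s,t)\mu(dt),\qquad \kappa_C(s,t):=\frac1{\lambda(C)}\int\frac{\mathbf 1\{s,t\in C+r\}}{\mu(C+r)}\,dr.\tag{2.1}$$

The function $\kappa_C$ is symmetric. If $C$ is open, it is positive for $s\in\operatorname{supp}\mu$ and $t-s\in C-C$. Thus the *window kernel* $K_C:=K_C^\xi$ is a symmetric invariant transport-kernel. Condition (1.2), which is (7.2) in [11], means that $\mathbb Q$ is invariant under $K_C$.

DEFINITION 2.1. A measure is *exponential* if it is a translate of $e^{\chi}\lambda^H$, where $\lambda^H$ is a Haar measure on a closed subgroup $H$ and $\chi:H\to\mathbb R$ is a nonzero continuous homomorphism.

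Fix a continuous $\varphi\ge0$ with compact support and $\varphi(0)>0$, and put $N_\mu(s):=\int\varphi(t-s)\mu(dt)$. This function is continuous, and positive on $\operatorname{supp}\mu$. If $\mu$ is exponential, then

$$N_\mu(s+x)=e^{\chi(x)}N_\mu(s),\qquad s\in\operatorname{supp}\mu,\ x\in H,$$

so $N_\mu^{-1}\mu$ is a translate of a Haar measure on $H$.

A measure $\mu$ is exponential iff $s\mapsto\theta_s\mu/N_\mu(s)$ is $\mu$-a.e. constant while $N_\mu$ is not. Indeed, constancy extends to the support by continuity, and makes $\operatorname{supp}\mu-s$ a subgroup independent of $s\in\operatorname{supp}\mu$. So being exponential is a measurable property. With $N:=N_\xi$, we obtain an invariant random measure

$$\xi^\flat(ds):=\mathbf 1\{\xi\text{ is exponential}\}\,N(s)^{-1}\xi(ds).$$

Finally, fix a finite measure $\Pi$ on $\Omega$ with the same null sets as $\hat{\mathbb Q}(\cdot\times G)$. We will look for a measurable $h:\Omega\times G\to[0,\infty)$ such that

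$$\hat{\mathbb Q}=h\cdot(\Pi\otimes\xi).\tag{2.2}$$

LEMMA 2.2. (i) *If (2.2) holds and $h(\omega,\cdot)$ is $\xi(\omega)$-a.e. constant for $\Pi$-a.e. $\omega$, then $\mathbb Q$ is a Palm measure of $\xi$.*

(ii) *Let $\mathbb Q$ be invariant under an invariant transport-kernel $T$. Then $\hat{\mathbb Q}$ is invariant under $T$ acting on the second coordinate. If $T$ is symmetric and (2.2) holds, then $Th=h$ holds $\Pi\otimes\xi$-a.e.*

(iii) *If, in (ii), $\mathbb Q(0\notin\operatorname{supp}\xi)=0$ and $T(s,\cdot)\ll\xi$ for $s\in\operatorname{supp}\xi$, then (2.2) holds for some $h$.*

(iv) *If $\mathbb Q$ is invariant under $K_C$ for all $C\in\mathcal W$, then $\mathbb Q(0\notin\operatorname{supp}\xi)=0$.*

PROOF. (i) The maps

$$(\omega,s)\mapsto(\theta_r\omega,s-r),\qquad r\in G,\tag{2.3}$$

preserve $\hat{\mathbb Q}$, and take $\mathbb P\otimes\eta$ to $(\mathbb P\circ\theta_r^{-1})\otimes\eta$ for invariant $\eta$. By assumption $\hat{\mathbb Q}=\mathbb P\otimes\xi$ for a $\sigma$-finite $\mathbb P$ carried by $\{\xi\neq0\}$. Such a $\mathbb P$ is unique, hence stationary. Now use (P1).

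(ii) For measurable $f\ge0$, invariance of $T$ and the substitution $r=s+t$ give

$$\int Tf\,d\hat{\mathbb Q}=\mathbb E_{\mathbb Q}\iint f(\theta_{-r}\theta_t,r)\,dr\,T(0,dt)=\int f\,d\hat{\mathbb Q}.$$

In the symmetric case the left-hand side equals $\int f\,Th\,d(\Pi\otimes\xi)$.

(iii) The lift is carried by $\{(\omega,s):s\in\operatorname{supp}\xi(\omega)\}$. If $D$ is $\Pi\otimes\xi$-null, it follows that $T\mathbf 1_D=0$ holds $\hat{\mathbb Q}$-a.e. So $\hat{\mathbb Q}(D)=0$ by (ii), and the Radon–Nikodym theorem applies.

(iv) Let $A\subset\{0\notin\operatorname{supp}\xi\}$ have finite measure. The new origin lies in the support unless the window is empty. Hence

$$\mathbb Q(A)=\mathbb E_{\mathbb Q}\big[\mathbf 1_A\,\lambda_C\{u:\xi(C-u)=0\}\big],\qquad C\in\mathcal W.$$

Letting $C\uparrow G$ shows that $\xi=0$ a.e. on $A$. Thus $\mathbb Q(A)=0$. $\square$

**3. A Liouville property of window kernels.** In this section $\mu\ne0$ is a fixed locally finite measure with support $S$.

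THEOREM 3.1. *Let $h:G\to[0,\infty)$ be measurable, with $K_C^\mu h=h$ $\mu$-a.e. for all $C\in\mathcal W$. Then either $h$ is $\mu$-a.e. constant, or $\mu$ is exponential and $h=a+b/N_\mu$ $\mu$-a.e. for constants $a\ge0$ and $b>0$.*

We prepare the proof with four lemmas. Put $\nu:=h\mu$ and $\operatorname{Av}(D):=\nu(D)/\mu(D)$, with $0/0:=0$. For $s\in S$ the equation $K_C^\mu h(s)=h(s)$ reads

$$\lambda(C)h(s)=\int_C\operatorname{Av}(C+s-u)\,du.\tag{3.1}$$

LEMMA 3.2. *There is a version of $h$ that is continuous on $S$ and satisfies (3.1) for all $s\in S$ and all open windows. If it is not constant on $S$, it does not attain its infimum on $S$.*

PROOF. Take $s\in S$ satisfying (3.1) for all $C\in\mathcal W$, and let $L$ be compact. For large $C$ we have $L\subset C+s-u$ for a nonnull set of $u\in C$. Hence $\nu(L)<\infty$.

Next choose $B,C\in\mathcal W$ and an open neighborhood $O$ of $0$ with $B+O\subset C$. Subtract (3.1) for $C\setminus B$ from (3.1) for $C$; the former is trivial if $C\setminus B$ is null. The integrands cancel when $\mu(B+s-u)=0$, and this inequality follows for $\mu$-a.e. $s$:

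$$\lambda(B)h(s)\le\int_C\mathbf 1\{\mu(B+s-u)>0\}\operatorname{Av}(C+s-u)\,du.$$

If the indicator equals one, then $C+s-u$ contains $t+O$ for some $t\in S$. The function $t\mapsto\mu(t+O)$ is lower semicontinuous and positive on $S$, so it is bounded away from zero on compact subsets of $S$. Thus $h$ is essentially bounded on compact sets.

Consequently $r\mapsto\operatorname{Av}(C+r)$ is locally bounded for every window $C$. The right-hand side of (3.1), being a convolution, is therefore continuous in $s$. This gives a continuous version satisfying (3.1) on all of $S$ for $C\in\mathcal W$. Every open window is an increasing union of members of $\mathcal W$, and dominated convergence extends (3.1) to it. The last assertion follows from (2.1) with $C\uparrow G$. $\square$

We use this version from now on. For an open window $B\ni0$ and $v\in B$, write

$$m_t:=\mu(t+B-v),\qquad A_t:=\operatorname{Av}(t+B-v).$$

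If $t\in S$, then $m_t>0$, and $A_t\to h(t)$ uniformly in $v$ as $B$ shrinks to $\{0\}$. If $t\notin S$, then $m_t=0$ for small $B$. For a finite set $E$ meeting $S$, put

$$\Phi(E):=\int\frac{\sum_{t\in E}m_tA_t}{\sum_{t\in E}m_t}\,\lambda_B(dv).$$

Let $F$ be finite and let $B$ be so small that the sets $x+B$, $x\in F$, are disjoint. Then (3.1) for $C=F+B$ becomes

$$\sum_{x\in F}\Phi(F-x+s)=|F|\,h(s),\qquad s\in S.\tag{3.2}$$

In particular $\Phi\{s\}=h(s)$. Subtracting twice this equation from (3.2) for $F=\{0,x\}$ gives, for small $B$,

$$\int\left[\frac{m_{s+x}(A_{s+x}-A_s)}{m_s+m_{s+x}}+\frac{m_{s-x}(A_{s-x}-A_s)}{m_s+m_{s-x}}\right]\lambda_B(dv)=0.\tag{3.3}$$

This also holds, trivially, for $x=0$.

LEMMA 3.3. (a) *If $s,t\in S$ and $h(t)\ne h(s)$, then $2s-t\in S$, and $h(s)$ lies in the closed interval with endpoints $h(t)$ and $h(2s-t)$.*

(b) *If $s,t_1,t_2\in S$ and $h(t_1),h(t_2)<h(s)$, then at least one of $s\pm(t_1-t_2)$ lies in $S$.*

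PROOF. (a) Take $x=t-s$ in (3.3). For small $B$ the first term has a strict sign, independent of $v$. If the assertion failed, the second term would vanish or have the same sign.

(b) Suppose neither point lies in $S$, and put $x_i:=t_i-s$. For small $B$, equation (3.2) with $F=\{0,x_1,x_2\}$ gives

$$\Phi\{s,t_1,t_2\}+\Phi\{s-x_1,s\}+\Phi\{s-x_2,s\}=3h(s).$$

Also $\Phi\{s,t_i\}+\Phi\{s-x_i,s\}=2h(s)$ and $\Phi\{s\}=h(s)$. Therefore

$$\Phi\{s,t_1,t_2\}-\Phi\{s,t_1\}-\Phi\{s,t_2\}+\Phi\{s\}=0.$$

But the left-hand side is the integral of

$$\sum_{i=1}^2m_{t_i}(A_{t_i}-A_s)\left(\frac1{m_s+m_{t_1}+m_{t_2}}-\frac1{m_s+m_{t_i}}\right),$$

which is strictly positive for small $B$. $\square$

LEMMA 3.4. *Let $w_n>0$ and $h_n\ge0$, $n\in\mathbb Z$, with $h_1<h_0$. Assume that, for $k=1,2,3$,*

$$j_k(n):=\frac{h_n-h_{n+k}}{w_n+w_{n+k}}$$

*is $k$-periodic in $n$. Then $w_n=w_0\rho^n$ and $h_n=a+b\rho^n$, with $0<\rho<1$, $a\ge0$ and $b>0$.*

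PROOF. We have $h_n-h_{n+1}=c(w_n+w_{n+1})$ with $c>0$. Since $h_n\ge0$, the sum $\sum_{n\ge0}w_n$ is finite. Moreover,

$$\frac{j_2(n)}c=1+\frac{2w_{n+1}}{w_n+w_{n+2}},\qquad\frac{j_3(n)}c=1+\frac{2(w_{n+1}+w_{n+2})}{w_n+w_{n+3}}.$$

By the first identity, $w_n+w_{n+2}=\beta_nw_{n+1}$ with $\beta$ 2-periodic. The sequence $(w_{n+2})$ solves the same recursion. So $w_nw_{n+3}-w_{n+1}w_{n+2}$ is constant, and it vanishes because $w_n\to0$. Hence $w_{n+2}=\rho^2w_n$ for some $\rho\in(0,1)$.

Now $j_3$ has periods 2 and 3, so $j_3(0)=j_3(1)$. This says

$$(w_1+\rho^2w_0)(w_1+\rho^4w_0)=\rho^2(w_0+w_1)(w_0+\rho^2w_1),$$

that is, $(1-\rho^4)(w_1^2-\rho^2w_0^2)=0$. Thus $w_n=w_0\rho^n$, and summation gives the formula for $h_n$. $\square$

LEMMA 3.5. *Fix $x\in G$, and let $g_n$ be the density of the absolutely continuous part of $\theta_{nx}\mu$ with respect to $\mu$. The following holds for $\mu$-a.e. $s$. If $s+x\in S$ and $h(s+x)<h(s)$, then $s+\mathbb Zx\subset S$ and*

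$$h(s+nx)=a+b\rho^n,\qquad g_n(s)=\rho^{-n},\qquad n\in\mathbb Z,$$

*where $a\ge0$, $b>0$ and $\rho\in(0,1)$ may depend on $s$.*

PROOF. We first find a sequence of windows $B$ shrinking to $\{0\}$ along which, for $\mu$-a.e. $s$ and all $n$,

$$m_{s+nx}/m_s\to g_n(s)\quad\text{in }\lambda_B\text{-probability}.\tag{3.4}$$

Put $\sigma:=\mu+\theta_{nx}\mu$ and $f:=d\mu/d\sigma$. For compact $L$,

$$\int_L\int\left|\frac{m_s}{m_s+m_{s+nx}}-f(s)\right|\lambda_B(dv)\,\sigma(ds)\le\int_L\int|f(t)-f(s)|\,K^\sigma_B(s,dt)\,\sigma(ds).$$

The right-hand side tends to zero when $f$ is replaced by a continuous function. It also does so for $f$, by approximation in $L^1_{\rm loc}(\sigma)$, since $K_B^\sigma$ preserves $\sigma$ and has steps in $B-B$. As $f>0$ and $g_n=(1-f)/f$ hold $\mu$-a.e., a diagonal subsequence gives (3.4).

Fix $s\in S$ satisfying (3.4), with $s+x\in S$ and $h(s+x)<h(s)$. Put

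$$I:=\{n:s+nx\in S\},\qquad J:=\{n:g_n(s)>0\},$$

so that $0\in J\subset I$. Write $h_n:=h(s+nx)$ for $n\in I$ and $w_n:=1/g_n(s)$ for $n\in J$. Define $j_k(n)$ as in Lemma 3.4 if $n,n+k\in J$, and as zero otherwise.

For $n\in J$, pass to the limit in (3.3) at the point $s+nx$ with step $kx$. This gives $j_k(n)=j_k(n-k)$. For $n\notin J$ both sides vanish. So $j_k$ is $k$-periodic.

Next let $n\in I\setminus J$ and $l\in J$, with $h_l>h_n$. Use (3.3) at $s+nx$ with step $(l-n)x$. The integral of the first term tends to $h_l-h_n$. The weight in the second term lies in $[0,1]$. Consequently

$$2n-l\in I\quad\text{and}\quad h_n-h_{2n-l}\ge h_l-h_n.\tag{3.5}$$

Apply this with $l=0$. If none of $1,2,\dots,2^{i-1}$ lies in $J$, induction gives $2^i\in I$ and $h_0-h_{2^i}\ge2^i(h_0-h_1)$. Since $h\ge0$, there is a first power of two, $k$, that lies in $J$, and $h_k<h_0$.

Thus $j_k(0)\ne0$, and periodicity yields $k\mathbb Z\subset J$. By Lemma 3.4 applied along $k\mathbb Z$, the numbers $h_l$, $l\in J$, are unbounded. But (3.5) implies $h_l\le2h_n$ for all $l\in J$ and $n\in I\setminus J$. Hence $I=J$. In particular $k=1$, and Lemma 3.4 gives the assertion. $\square$

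PROOF OF THEOREM 3.1. Assume that $h$ is not constant on $S$.

*Step 1: $S$ is a coset.* Choose $s,t\in S$ with $h(s)<h(t)$. By Lemma 3.3(a), $2s-t\in S$ and $h(2s-t)\le h(s)$. By Lemma 3.2 there is $s'\in S$ with $h(s')<h(2s-t)$. Put $x:=2(s'-s)$. For $t'\in S$ near $t$, apply Lemma 3.3(a) first at $s$ and then at $s'$. This gives

$$t'+x\in S,\qquad h(t'+x)\le h(s')<h(t').$$

These $t'$ form a set of positive $\mu$-measure. So Lemma 3.5 provides points $t_n=t_0-nx\in S$, $n\in\mathbb Z$, along which $h$ increases strictly to infinity.

Put $y:=-2x$ and let $u\in S$. For large $n$, Lemma 3.3(a) gives

$$2t_n-u=2t_0-u+ny\in S,\qquad h(2t_n-u)\ge h(t_n)>h(t_{n-1}).$$

A second application, at $t_{n-1}$, gives $u-y\in S$. Thus $S-y\subset S$, and hence $2t_0-u+\mathbb Zy\subset S$. In particular $u\mapsto2t_0-u$ maps $S$ onto $S$. We conclude that

$$S+y=S,\qquad\lim_{n\to\infty}h(u+ny)=\infty,\quad u\in S.\tag{3.6}$$

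Now let $s,t,t'\in S$ be arbitrary and let $n$ be large. Lemma 3.3(a) for $s$ and $t+ny$ shows that $2s-t\in S$. Lemma 3.3(b) for $s+ny,t,t'$ shows that one of $s\pm(t-t')$ lies in $S$. By reflection in $s$, both do. So $S$ is a coset of a closed subgroup $H$, and $y\in H$. After a translation we may assume $S=H$.

*Step 2: the form of $h$.* If $s,x\in H$ and $h(s+x)\ne h(s)$, then

$$\big(h(s+2x)-h(s+x)\big)\big(h(s)-h(s-x)\big)=\big(h(s+x)-h(s)\big)^2.\tag{3.7}$$

For $h(s+x)<h(s)$ this follows from Lemma 3.5 and continuity. The other case follows on replacing $(s,x)$ by $(s+x,-x)$.

By (3.6) and (3.7), the increments of $h$ along $s+\mathbb Zy$ form a nonzero geometric sequence. Its ratio is positive by Lemma 3.3(a). Since $h\ge0$ and (3.6) holds,

$$h(s+ny)=a(s)+f(s)\rho(s)^n,\qquad f(s)>0,\quad\rho(s)>1.$$

For $s,t\in H$ and large $n$ we have $h(2s-t+ny)>h(s)$, so $h(t-ny)\le h(s)$ by Lemma 3.3(a). Hence $a(t)\le h(s)$ for all $s,t$. It follows that $a(t)=a:=\inf_Hh$ and $f=h-a$.

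Replace $x$ by $x+ny$ in (3.7), divide by $\rho(s+x)^{2n}$, and let $n\to\infty$. We get

$$f(s+2x)\left(\frac{\rho(s+2x)}{\rho(s+x)}\right)^{2n}\longrightarrow\frac{f(s+x)^2}{f(s)}\in(0,\infty).$$

Therefore $f(s+2x)f(s)=f(s+x)^2$ for all $s,x\in H$. So $\chi:=\log f(0)-\log f$ satisfies $\chi(s+x)+\chi(s-x)=2\chi(s)$. Taking $s=0$ shows that $\chi$ is odd. Adding the equation with $s$ and $x$ interchanged shows that $\chi$ is additive. Thus $h=a+f(0)e^{-\chi}$ for a nonzero continuous homomorphism $\chi$.

*Step 3: the form of $\mu$.* If $\chi(x)>0$, Lemma 3.5 applies at $\mu$-a.e. $s$, with $\rho=e^{-\chi(x)}$. It gives

$$\theta_x\mu\ge e^{\chi(x)}\mu,\qquad\theta_{-x}\mu\ge e^{-\chi(x)}\mu.$$

Together these imply $\theta_x\mu=e^{\chi(x)}\mu$. Such $x$ generate $H$, so $e^{-\chi}\mu$ is a Haar measure on $H$. Finally, $N_\mu=N_\mu(0)e^\chi$ on $H$. $\square$

**4. Characterization of Palm measures.** We can now describe all solutions of (1.2).

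THEOREM 4.1. *The following are equivalent.*

(i) *$\mathbb Q$ is invariant under $K_C$ for every window $C$.*

(ii) *$\mathbb Q$ is invariant under $K_C$ for every $C\in\mathcal W$.*

(iii) *There are $\sigma$-finite stationary measures $\mathbb P$ and $\mathbb P'$, carried by $\{\xi\ne0\}$ and $\{\xi\text{ is exponential}\}$ respectively, such that*

$$\mathbb Q=\mathbb P_\xi+\mathbb P'_{\xi^\flat}.$$

*In this case $\mathbb P$ and $\mathbb P'$ are unique, and $\mathbb Q$ is a Palm measure of $\xi$ iff $\mathbb P'=0$. If $\mathbb P'\neq0$, then $\mathbb Q(\xi\text{ is exponential})=\infty$.*

PROOF. Assume (iii). If $\mu$ is exponential, translation by an element of $H$ multiplies $\mu$ by a constant. Hence $K^\mu_C$ is a random walk kernel on the coset $\operatorname{supp}\mu$, and it preserves Haar measure there. So $K_C$ preserves both $\xi$ and $\xi^\flat$, and (P3) gives (i). Clearly (i) implies (ii).

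Assume (ii). By Lemma 2.2, (2.2) holds, and $h(\omega,\cdot)$ satisfies the hypothesis of Theorem 3.1 for $\Pi$-a.e. $\omega$. Hence, $\Pi\otimes\xi$-a.e.,

$$h(\omega,s)=a(\omega)+b(\omega)/N(\omega,s),\tag{4.1}$$

where $b(\omega)=0$ unless $\xi(\omega)$ is exponential. The coefficients are measurable, since $a$ and $b$ are the $\xi$-essential infima of $h$ and $(h-a)N$ respectively. With $\mathbb P:=a\Pi$ and $\mathbb P':=b\Pi$ we obtain

$$\hat{\mathbb Q}=\mathbb P\otimes\xi+\mathbb P'\otimes\xi^\flat.\tag{4.2}$$

There is only one representation (4.2) by $\sigma$-finite measures carried by the stated sets. To see this, take densities with respect to a common dominating measure, and recall that $N$ is not $\xi$-a.e. constant when $\xi$ is exponential. The maps (2.3) turn (4.2) into another such representation. So $\mathbb P$ and $\mathbb P'$ are stationary, and (P1) gives (iii). Uniqueness also shows that $\mathbb Q$ is a Palm measure of $\xi$ iff $\mathbb P'=0$.

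It remains to show that $\mathbb Q':=\mathbb P'_\eta$, where $\eta:=\xi^\flat$, vanishes if it is finite. Under $\mathbb Q'$ the measure $\eta$ is a Haar measure on a subgroup $H$, and $N(t)=e^{\chi(t)}N(0)$ on $H$. Let $B$ be a compact symmetric neighborhood of $0$. Apply (P2) to

$$g(\cdot,t):=\eta(B)^{-1}\mathbf 1\{t\in B,\ N(t)<N(0)\}\arctan N(0).$$

Both sides are finite. Since $\eta$ is invariant under translations by $H$ and under reflection, we get

$$\mathbb E_{\mathbb Q'}\left[\frac1{\eta(B)}\int_B\mathbf 1\{N(t)>N(0)\}\big(\arctan N(t)-\arctan N(0)\big)\,\eta(dt)\right]=0.$$

Letting $B\uparrow G$ gives $\chi=0$ $\mathbb Q'$-a.e. Thus $\mathbb Q'=0$, and hence $\mathbb P'=0$. $\square$

COROLLARY 4.2. *Assume that $\mathbb Q$ is finite, or more generally that $\mathbb Q(\xi\text{ is exponential})<\infty$. Then $\mathbb Q$ is a Palm measure of $\xi$, equivalently mass-stationary, iff (1.2) holds for all $C\in\mathcal W$.*

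The assumption holds for every $\sigma$-finite $\mathbb Q$ if $\xi$ is integer-valued, or if $G$ has no nonzero continuous homomorphism to $\mathbb R$ on any closed subgroup. It cannot be omitted.

EXAMPLE 4.3. Let $G=\Omega=\mathbb R$, $\theta_s\omega:=\omega+s$ and $\xi(\omega,ds):=e^{\omega+s}ds$. The law of $V$ does not depend on $\omega$, so Lebesgue measure $\mathbb Q$ satisfies (1.2) for all windows. The Palm measures of $\xi$, however, are the multiples of $e^\omega d\omega$.

REMARK 4.4. Corollary 4.2 fails for general non-Abelian groups. Let $G=SL_2(\mathbb R)$, let $H$ be the upper triangular subgroup, and let $\Omega=G/H$. Let $\xi(gH)$ be the left translate by $g$ of left Haar measure on $H$. The point mass at $H$ is unchanged by every move of the origin within $\operatorname{supp}\xi=H$. It is not a Palm measure, because $G/H$ has no nonzero invariant $\sigma$-finite measure.

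**5. Sufficiency of one window.** The proof of Theorem 3.1 used disconnected windows. For probability measures a different argument allows windows of any shape.

THEOREM 5.1. *Let $\mathbb Q$ be a probability measure with $\mathbb Q(0\in\operatorname{supp}\xi)=1$. Each of the following conditions implies that $\mathbb Q$ is a Palm measure of $\xi$.*

(i) *$\mathbb Q$ is invariant under $K_C$ for all $C$ in a nonempty countable family $\mathcal C$ of open windows. Almost surely, any two points of $\operatorname{supp}\xi$ are joined by a finite chain in $\operatorname{supp}\xi$ with steps in $\Gamma:=\bigcup_{C\in\mathcal C}(C-C)$.*

(ii) *$G=\mathbb R^d$, and $\mathbb Q$ is invariant under the single kernel $\int K_{B_r}\pi(dr)$. Here $B_r$ is the open ball of radius $r$, and $\pi$ is a probability measure on $(0,\infty)$ with unbounded support and $\int\log(1+r)\pi(dr)<\infty$.*

The chain condition is automatic if $\Gamma=G$ or if $\operatorname{supp}\xi$ is connected. In the latter case $\mathcal C$ may consist of one arbitrarily small window.

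PROOF. Let $T$ be one of the kernels in the statement. By Lemma 2.2, (2.2) holds and $Th=h$.

*Step 1: a ratio.* Let $R$ be the image of $\mathbb Q\otimes\xi$ under $(\omega,t)\mapsto(\theta_t\omega,-t)$. Let $\Delta$ be the density of its absolutely continuous part with respect to $\mathbb Q\otimes\xi$. The bijection $(\omega,t,s)\mapsto(\theta_{-s}\omega,s,s+t)$ takes $(\mathbb Q\otimes\xi)\otimes\lambda$ and $R\otimes\lambda$ to

$$h(\omega,s)\,\Pi(d\omega)\xi(ds)\xi(dt)\quad\text{and}\quad h(\omega,t)\,\Pi(d\omega)\xi(ds)\xi(dt),$$

respectively. Therefore, $(\mathbb Q\otimes\xi)\otimes\lambda$-a.e.,

$$\Delta(\omega,t)=\frac{h(\theta_{-s}\omega,s+t)}{h(\theta_{-s}\omega,s)}.\tag{5.1}$$

Let $(\omega,V)$ have law $\mathbb Q(d\omega)T(\omega,0,dv)$, and put $D:=\Delta(\omega,V)$. Since $Th=h$, we have $\mathbb E[D\mid\omega]=1$. We will show that $D=1$ a.s.

*Step 2: large boxes.* The variable $V$ takes values in a compactly generated open subgroup $G_0$. By [5], Theorem 9.8, $G_0\cong\mathbb R^k\times\mathbb Z^l\times G_1$ with $G_1$ compact. Put $q:=k+l$. Let $|v|$ be the maximum norm of the first two components of $v$, and let $W_n:=\{v\in G_0:|v|\le n\}$. For a constant $c$,

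$$\varepsilon_n:=\mathbb E\,\frac{\lambda(W_n\triangle(W_n+V))}{\lambda(W_n)}\le c\,\mathbb E\min(1,|V|/n)=o(1/\log n).$$

The last step uses $\mathbb E\log(1+|V|)<\infty$ and dominated convergence.

Let $X_n$ be uniform on $W_n$ and independent of $(\omega,V)$, and put $\omega_n:=\theta_{-X_n}\omega$. The law of $(\omega_n,X_n)$ is the normalized restriction of $\hat{\mathbb Q}$ to $\Omega\times W_n$. Since $\omega_n=\theta_{-(X_n+V)}\theta_V\omega$ and $\theta_V\omega$ has law $\mathbb Q$, the law of $(\omega_n,X_n+V)$ is within total variation distance $\varepsilon_n$ of it.

Put $p_n:=h/\int_{W_n}h\,d\xi$, or $p_n:=0$ if the denominator is zero or infinite. Then $p_n(\omega_n,\cdot)$ is the conditional density of $X_n$ on $W_n$, given $\omega_n$, with respect to $\xi(\omega_n)$. Write $\zeta_n:=p_n(\omega_n,X_n)$. By (5.1),

$$p_n(\omega_n,X_n+V)=\zeta_nD,\qquad\frac1{\zeta_n}=\int_{W_n-X_n}\Delta(\omega,t)\,\xi(\omega,dt).$$

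We have $\int_{G_0}\Delta\,d\xi>0$ a.s., and $W_n-X_n$ contains any given compact subset of $G_0$ with probability tending to one. So $(\zeta_n)$ is tight.

For a lower bound, take open windows $O,B$ with $0\in O$ and $O-O\subset B$. The box $W_n$ is covered by at most $c'n^q$ translates of $O$. Each contributes at most one to $\int_{W_n}\mu(s+B)^{-1}\mu(ds)$, whatever $\mu$ is. As $\xi(\omega,B)=\xi(\omega_n,X_n+B)$, it follows that

$$\mathbb E\big[\mathbf 1\{\zeta_n\le\delta\}/\xi(\omega,B)\big]\le c'\delta n^q,\qquad\delta>0.$$

With $\delta_n:=n^{-q-1}$ we conclude that $\delta_n/\zeta_n\to0$ and $\zeta_n/n\to0$ in probability.

*Step 3: concavity.* For $n\ge2$ the function $\Lambda_n(z):=\log\big((z+\delta_n)/(z+n)\big)$ is concave on $[0,\infty)$, with oscillation $(q+2)\log n$. Hence

$$Y_n:=\Lambda_n(\zeta_n)+\Lambda_n'(\zeta_n)\zeta_n(D-1)-\Lambda_n(\zeta_nD)\ge0.$$

The middle term has mean zero, since $0\le z\Lambda_n'(z)\le1$ and $\mathbb E[D\mid\omega,X_n]=1$. By the total variation bound, $\mathbb EY_n\le(q+2)\varepsilon_n\log n\to0$.

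On the other hand, with $\psi(z):=z-1-\log z$ and $\psi(0):=\infty$,

$$Y_n=\psi\left(\frac{\zeta_nD+\delta_n}{\zeta_n+\delta_n}\right)-\psi\left(\frac{\zeta_nD+n}{\zeta_n+n}\right)\longrightarrow\psi(D)$$

in probability. Fatou's lemma gives $\psi(D)=0$, so $D=1$ a.s.

*Step 4: conclusion.* Put $\Gamma:=G$ in case (ii). By (5.1), (2.1) and symmetry, for $\Pi$-a.e. $\omega$ we have $h(\omega,s)=h(\omega,t)$ for $\xi\otimes\xi$-a.e. $(s,t)$ with $t-s\in\Gamma$. As $\Gamma$ is an open neighborhood of $0$, the function $h(\omega,\cdot)$ is a.e. constant near each point of the support. The constants agree at points whose difference lies in $\Gamma$. The chain condition is shift-invariant, so it holds $\Pi$-a.e. Thus $h(\omega,\cdot)$ is a.e. constant, and Lemma 2.2(i) applies. $\square$

**6. Discussion of transport-kernels and allocation rules.** We return to a $\sigma$-finite $\mathbb Q$. For $c>0$, define $K_{C,c}(s,\cdot)$ as follows. Sample $t$ from $K_C(s,\cdot)$. Move to $t$ if exactly one of $N(s)$ and $N(t)$ exceeds $c$, and stay at $s$ otherwise. This is a symmetric invariant transport-kernel. Like $K_C$, it is *$\xi$-measurable*, meaning that it depends on $\omega$ only through $\xi(\omega)$.

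THEOREM 6.1. *The measure $\mathbb Q$ is a Palm measure of $\xi$ iff it is invariant under all $\xi$-measurable, $\xi$-preserving invariant (Markovian) transport-kernels. The kernels $K_C$ and $K_{C,c}$, with $C\in\mathcal W$ and $c$ rational, suffice.*

PROOF. Necessity is (P3). Conversely, invariance under these countably many kernels gives (4.1) and $K_{C,c}h=h$ a.e. Suppose $b(\omega)>0$. Choose a rational $c$ such that both $\{N\le c\}$ and $\{N>c\}$ have positive $\xi(\omega)$-measure. For $s\in\operatorname{supp}\xi$ with $N(s)\le c$, and all large open $C$,

$$K_{C,c}h(s)-h(s)=b\int_{\{N>c\}}\left(\frac1{N(t)}-\frac1{N(s)}\right)K_C(s,dt)<0.$$

Hence $b=0$ holds $\Pi$-a.e., and Lemma 2.2(i) applies. $\square$

This answers Problem 7.3 in [11].

An *allocation rule* is a measurable $\tau:\Omega\times G\to G$ such that $\delta_{\tau(s)}$ is an invariant transport-kernel. The terminology for kernels carries over to $\tau$. A *background* is a probability space $(\Omega',\mathcal F',\mathbb Q')$ with a measurable flow preserving $\mathbb Q'$; we then use the joint flow on $\Omega\times\Omega'$.

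THEOREM 6.2. *Let $\xi$ be diffuse. Each of the following conditions implies that $\mathbb Q$ is a Palm measure of $\xi$.*

(i) *For every background and every $\xi$-preserving allocation rule $\tau$ depending only on $\xi$ and the background,*

$$(\mathbb Q\otimes\mathbb Q')\{(\omega,\omega'):\theta_{\tau(\omega,\omega',0)}\omega\in A\}=\mathbb Q(A),\qquad A\in\mathcal F.$$

(ii) *$\xi$ is $\mathbb Q$-a.e. aperiodic, that is, $\theta_t\xi\ne\xi$ for all $t\neq0$, and $\mathbb Q$ is invariant under all $\xi$-measurable, $\xi$-preserving allocation rules.*

Conversely, a Palm measure has both invariance properties by (P3), since $\mathbb P_\xi\otimes\mathbb Q'$ is the Palm measure of $\xi$ under $\mathbb P\otimes\mathbb Q'$. So (i) answers Problem 7.7 in [11], and with it Problem 7.6, whose hypothesis is stronger. The proof adapts the quantile construction of [14]. The use of lacunary sections in (ii) follows [8].

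PROOF. Fix a Borel injection $\iota:G\to[0,1]$. Let $C$ be a window, $L:=\overline{C-C}$, $u\in[0,1)$, and let $Z\subset G$ be locally finite. Call $r\in Z$ *isolated* if $Z\cap(r+L)=\{r\}$. The sets $C+r$ with $r$ isolated are disjoint.

For isolated $r$ with $\xi(C+r)>0$, let $F$ be the distribution function of $\iota(s-r)$ under $\xi(ds\mid C+r)$. It is continuous. For $s\in C+r$, let $\tau(s)$ be the point $t\in C+r$ with

$$\iota(t-r)=F^{-1}\big((u-F(\iota(s-r)))\bmod1\big),$$

if such a point exists; here $F^{-1}$ is the quantile function. Put $\tau(s):=s$ in all other cases.

The map $\tau$ is measurable and commutes with joint shifts of $(\xi,Z,s)$. Up to null sets it is conjugate, on each $C+r$, to a reflection of the circle. Hence it preserves $\xi$ and is $\xi$-a.e. an involution. If $u$ is uniform and $s\in C+r$, then $\tau(s)$ has law $\xi(\cdot\mid C+r)$.

(i) As background take a Poisson process $Z$ with intensity measure $\lambda$, and an independent uniform $u$ on which the flow acts trivially. By the Mecke formula for Poisson processes, the law of $\tau(0)$ given $\omega$ is

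$$pK_C(0,\cdot)+(1-p)\delta_0,\qquad p:=\lambda(C)e^{-\lambda(L)}>0.$$

Testing on sets of finite measure shows that $\mathbb Q$ is invariant under $K_C$.

Put $\tau_c(s):=\tau(s)$ if exactly one of $N(s)$ and $N(\tau(s))$ exceeds $c$, and $\tau_c(s):=s$ otherwise. Since $\tau$ is a preserving involution, $\tau_c$ preserves $\xi$. The same argument gives invariance under $K_{C,c}$. Now apply Theorem 6.1.

(ii) By Kechris' theorem [6], there are a Borel set $\Sigma$ of locally finite measures meeting every shift orbit, and a neighborhood $O$ of $0$, such that $\theta_t\mu=\mu$ whenever $\mu,\theta_t\mu\in\Sigma$ and $t\in O$. For aperiodic $\xi$, the set $Z:=\{r:\theta_r\xi\in\Sigma\}$ is therefore nonempty and locally finite. Put $Z:=\varnothing$ otherwise.

Let $\{\Sigma_j\}$ be a countable algebra of Borel sets separating measures, and put $Z_j:=\{r\in Z:\theta_r\xi\in\Sigma_j\}$. By aperiodicity, for each $C$ every $r\in Z$ is isolated in some $Z_j$.

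Apply the construction to $Z_j$ and a fixed $u$, and then integrate over $u$. This shows that $\mathbb Q$ is invariant under the symmetric kernel that resamples from $\xi$ within each set $C+r$ of positive mass, with $r$ isolated in $Z_j$, and stays put elsewhere.

As $C\in\mathcal W$ and $j$ vary, these sets include a sequence increasing to $G$. The proof of Lemma 2.2(iii), applied on these sets, gives (2.2). By Lemma 2.2(ii), $h$ is a.e. constant on each of them, and hence on $G$. Lemma 2.2(i) completes the proof. $\square$

Aperiodicity cannot simply be dropped from (ii), so the answer to Problem 7.5 in [11] is negative. Our example combines the idea of Example 7.1 in [11] with an invariant direction, a known obstruction to the existence of balancing allocations [8, 15].

EXAMPLE 6.3. Let $G=\mathbb R^2$, $\Omega=\mathbb R/2\mathbb Z$ and $\theta_{(x,y)}\omega:=\omega+x$. Put $L_i:=(i+2\mathbb Z)\times\mathbb R$. Let $\mu$ be length measure on $L_0$ plus twice length measure on $L_1$. Then $\xi(\omega):=\theta_{(\omega,0)}\mu$ is invariant and diffuse. Take $\mathbb Q:=\delta_0$.

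The subgroup $L_0$ acts trivially on $\Omega$. So at $\omega=0$ any allocation rule translates $L_0$ by one vector $z_0$ and $L_1$ by one vector $z_1$. If it preserves $\mu$, comparison of densities forces $L_1+z_1=L_1$, and then $z_0\in L_0$. Thus $\mathbb Q$ is invariant under every $\xi$-preserving allocation rule.

For a large window $C$, however, $K_C$ moves the origin to $L_1$ with positive probability. Hence $\mathbb Q$ is not a Palm measure of $\xi$.

Two side questions are left undecided: whether the logarithmic moment in Theorem 5.1(ii) is needed, and exactly which periodic diffuse measures can be admitted in Theorem 6.2(ii).

## REFERENCES

[1] BENJAMINI, I. and CURIEN, N. (2012). Ergodic theory on stationary random graphs. *Electron. J. Probab.* **17**. arXiv:1011.2526.

[2] DENY, J. (1960). Sur l'équation de convolution $\mu=\mu*\sigma$. *Séminaire Brelot–Choquet–Deny, Théorie du Potentiel* **4**.

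[3] GANGULY, S., LEE, J. R. and PERES, Y. (2017). Diffusive estimates for random walks on stationary random graphs of polynomial growth. *Geom. Funct. Anal.* **27**. arXiv:1609.04040.

[4] HEVELING, M. and LAST, G. (2007). Point shift characterization of Palm measures on Abelian groups. *Electron. J. Probab.* **12** 122–137.

[5] HEWITT, E. and ROSS, K. A. (1963). *Abstract Harmonic Analysis I*. Springer, Berlin.

[6] KECHRIS, A. S. (1992). Countable sections for locally compact group actions. *Ergodic Theory Dynam. Systems* **12** 283–295.

[7] KHEZELI, A. (2023). Unimodular random measured metric spaces and Palm theory on them. arXiv:2304.02863.

[8] KHEZELI, A. and MELLICK, S. (2023). On the existence of balancing allocations and factor point processes. arXiv:2303.05137.

[9] LAST, G. (2010). Modern random measures: Palm theory and related models. In *New Perspectives in Stochastic Geometry* (W. Kendall and I. Molchanov, eds.). Oxford Univ. Press.

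[10] LAST, G., MÖRTERS, P. and THORISSON, H. (2014). Unbiased shifts of Brownian motion. *Ann. Probab.* **42** 431–463.

[11] LAST, G. and THORISSON, H. (2009). Invariant transports of stationary random measures and mass-stationarity. *Ann. Probab.* **37** 790–813.

[12] LAST, G. and THORISSON, H. (2011). Characterization of mass-stationarity by Bernoulli and Cox transports. *Commun. Stoch. Anal.* **5**.

[13] LAST, G. and THORISSON, H. (2011). What is typical? *J. Appl. Probab.* **48A**. arXiv:1103.0092.

[14] LAST, G. and THORISSON, H. (2015). Construction and characterization of stationary and mass-stationary random measures on $\mathbb R^d$. *Stochastic Process. Appl.* **125**. arXiv:1405.7566.

[15] LAST, G. and THORISSON, H. (2021). Transportation of diffuse random measures on $\mathbb R^d$. arXiv:2112.13053.

[16] MECKE, J. (1967). Stationäre zufällige Masse auf lokalkompakten Abelschen Gruppen. *Z. Wahrsch. Verw. Gebiete* **9** 36–58.
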